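\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\kd}{k_d}
\newcommand{\wD}{\widehat{\Delta}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sch}{\mathrm{sch}}

\newcommand{\UpperStatement}{For every word $w$ of length $k$ with $\kd$ distinct symbols and every $\delta\in(0,1)$, there is a distribution-free $\delta$-approximation algorithm for $w$ with sample complexity $O\big(\frac{k}{\kd\delta^2}\big)$.}
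\newcommand{\LowerStatement}{For all integers $2\le\kd\le k$ there is a word $w$ of length $k$ with exactly $\kd$ distinct symbols such that, for every $\delta\le\frac{1}{80\kd}$ and all sufficiently large $n$, every distribution-free $\delta$-approximation algorithm for $w$ has sample complexity $\Omega\big(\frac{k}{\kd\delta^2}\big)$. If $\kd\ge3$, then this holds even when $p$ is promised to be uniform.}
\newcommand{\EveryStatement}{For every word $w$ of length $k\ge3$ with $\kd$ distinct symbols, every $\delta\le\frac1{20\kd}$ and every $n\ge2k\kd$, every distribution-free $\delta$-approximation algorithm for $w$ has sample complexity $\Omega\big(\frac{k}{\kd\delta^2\log k}\big)$.}

\title{Tight bounds on approximating the distance to\\ subsequence-freeness from samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A text $T=t_1\dots t_n$ is $w$-free if the word $w=w_1\dots w_k$ is not a subsequence of it. We study how many samples are needed to estimate the distance of $T$ from $w$-freeness, to within an additive error $\delta$, in the sample-based distribution-free model. Cohen Sidon and Ron (ICALP 2023) proved an upper bound of $\widetilde O(k^2/\delta^2)$ and a lower bound of $\Omega(1/(\kd\delta^2))$, where $\kd$ is the number of distinct symbols in $w$, and asked for the right dependence on $k$ and $\kd$.

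We show that the answer is $\Theta(k/(\kd\delta^2))$. This many samples suffice for every word, and for all $2\le\kd\le k$ and $\delta\le1/(80\kd)$ they are necessary for some word. When $\kd\ge3$, they are necessary even under the uniform distribution. In particular, the worst-case sample complexity over words of length $k$ is $\Theta(k/\delta^2)$, with no logarithmic factors. We also show that our algorithm is optimal up to a factor of $O(\log k)$ for each individual word.
\end{abstract}

\section{Introduction}

A distance-approximation algorithm for a property inspects a small part of an object and estimates how much of the object has to be changed for the property to hold. Such algorithms, together with tolerant testers, were introduced by Parnas, Ron and Rubinfeld~\cite{PRR} as a quantitative counterpart of property testing~\cite{RS,GGR}. The property we study is subsequence-freeness. Fix a word $w=w_1\dots w_k$ over an alphabet $\Sigma$ with at least two symbols. A \emph{copy} of $w$ in a text $T=t_1\dots t_n$ is a sequence of indices $j_1<\dots<j_k$ with $t_{j_1}\dots t_{j_k}=w$, and $T$ is \emph{$w$-free} if it has no copy of $w$.

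In the \emph{sample-based distribution-free} model there is an unknown distribution $p$ over $[n]=\{1,\dots,n\}$. The algorithm cannot query $T$. It receives independent pairs $(j,t_j)$, where $j$ is drawn from $p$. The distance $\Delta(T,w,p)$ is the least weight, under $p$, of a set of indices whose symbols can be replaced so that the text becomes $w$-free. A \emph{$\delta$-approximation algorithm for $w$} knows $w$, $n$ and $\delta$, and for all $T$ and $p$ it outputs $\wD$ such that $|\wD-\Delta(T,w,p)|\le\delta$ with probability at least $2/3$. We also consider the easier problem in which $p$ is promised to be uniform, and then write $\Delta(T,w)$.

Ron and Rosin~\cite{RR} proved that one-sided error testing of $w$-freeness with distance parameter $\eps$ has sample complexity $\Theta(k/\eps)$ in this model. Cohen Sidon and Ron~\cite{CR} initiated the study of distance approximation. Their main result is an algorithm that uses $O(k^2\delta^{-2}\log(k/\delta))$ samples. They also proved a lower bound of $\Omega(1/(\kd\delta^2))$, where $\kd$ denotes the number of distinct symbols in $w$. As their main open problem they asked how the sample complexity depends on $k$, and on parameters such as $\kd$.

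\subsection{Our results}

All constants hidden in our asymptotic notation are absolute. We begin with the upper bound.

\begin{theorem}\label{thm:upper}
\UpperStatement
\end{theorem}

This improves the bound of~\cite{CR} by a factor of $k\kd\log(k/\delta)$. For example, if the symbols of $w$ are all different, then $O(1/\delta^2)$ samples suffice. In fact we prove that with about $m$ samples the expected error is at most $3\sqrt{k\Delta/m}$, where $\Delta$ is the true distance (Lemma~\ref{lem:error}).

Our main result is that Theorem~\ref{thm:upper} is tight in all three parameters.

\begin{theorem}\label{thm:lower}
\LowerStatement
\end{theorem}

Some restriction on $\delta$ is necessary: the distance never exceeds $1/\kd$, so no samples are needed once $\delta\ge1/(2\kd)$. Taking $\kd=2$ and $\kd=3$, we see that for $k\ge3$ and $\delta\le1/240$, the worst-case sample complexity over words of length $k$ is $\Theta(k/\delta^2)$, both in the distribution-free model and under the uniform distribution.

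The words in Theorem~\ref{thm:lower} are specially chosen. Our last result says that no word is much easier than they are.

\begin{theorem}\label{thm:every}
\EveryStatement
\end{theorem}

\subsection{A high-level discussion of our proofs}

Both directions start from the same description of the distance. To make $T$ free of $w$, split it into $k$ consecutive pieces and remove all occurrences of $w_i$ from the $i$-th piece. We call such a splitting a \emph{cut}. With a suitable convention at the boundaries, the distance is the weight removed by the cheapest cut. This is dual to the characterization by role-disjoint copies in~\cite{RR}.

\subsubsection{The upper bound}

The algorithm of~\cite{CR} estimates symbol counts in prefixes of $T$ and feeds them into a recursion, whose errors add up over the $k$ symbols of $w$. Ours simply outputs the distance of the sample itself. This estimate is unlikely to be much too large, since the optimal cut remains available. The danger is that some other cut happens to be cheap on the sample.

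The sets removed by cuts have VC dimension $O(k)$, so uniform convergence~\cite{Tal} already gives a bound of $O(k/\delta^2)$. To gain the factor $\kd$ without losing a logarithm, we compare the sample with a queueing system. We first give each of the $k$ positions of $w$ its own independent sample, which can only lower the expected estimate. We then measure time, for each position, by the true distances of prefixes of $T$. What remains is a system of $k$ identical queues in series, whose stationary distribution is known exactly.

\subsubsection{The lower bounds}

For related quantities that are sums of many separate terms, such as the distance of a distribution from uniform, one can beat the empirical estimate by a logarithmic factor~\cite{VV,JHW}. Theorem~\ref{thm:every} is proved by embedding such a sum into our problem, and it inherits the logarithm. To remove it, we exploit the freedom of a cut to drift at many scales.

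In our hard instances, the text consists of segments in which all symbols are about equally frequent, except for a few that are slightly rarer. A cheap cut is one that manages to follow the rarer symbols. With a small constant times $k/(\kd\delta^2)$ samples, the algorithm learns no more than a small random fraction of the hidden array that records which symbols are rarer where. So we need two random arrays, one that can be followed and one that cannot, which look alike after most of their entries are erased.

We build them by repeatedly substituting randomly shifted blocks for symbols. The shifts ensure that a single entry of a block carries no information on the symbol that the block encodes. As a result, the statistical distance between the encodings of different symbols is roughly \emph{squared} at each level. This leaves room for the blocks to grow from level to level, fast enough that the losses in the gap between the two arrays form a convergent series.

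We carry this out once for matrices, which handles $\kd=\Omega(k)$, and once for binary strings, which handles smaller $\kd$. The second construction concerns the longest common subsequence of a hidden string and a known one (Lemma~\ref{lem:strings}), and may be useful elsewhere.

\subsection{Related results}

To our knowledge, the bounds of~\cite{CR} were the best known for general words. That paper points to the thesis~\cite{CS} for a first step on its open problem; we have not been able to consult the thesis. For alternating binary words, freeness is essentially the property of being a union of few intervals. In this case the results of Canonne et al.~\cite{CGGKW} give $\widetilde O(k/\delta^3)$ samples under the uniform distribution, and those of Blum and Hu~\cite{BH} give $\widetilde O(k/\delta^2)$ samples under any distribution. Blais, Ferreira Pinto Jr.\ and Harms~\cite{BFH} proved a distribution-free lower bound of $\Omega(k/(\eps\log k))$ for testing such functions. Objects similar to our cuts are used, together with a union bound, in recent work on permutation patterns~\cite{CMV}.

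Several of our tools come from other areas. The decoupling step in Claim~\ref{clm:decouple} is in the spirit of McDiarmid's comparison theorems for percolation~\cite{McD}. The connection between optimal monotone paths and queues in series, and the use of stationarity to bound such paths, are classical~\cite{GW,OY}. Recursive substitution with random cyclic shifts was used by Andoni, Krauthgamer and Onak~\cite{AKO} to prove query lower bounds for edit distance. Our construction has the same shape, while the squaring analysis and the growing block sizes are what give a linear bound for samples. The periodic codewords of Section~\ref{sec:strings}, and the way we bound their common subsequences, follow Bukh and Ma~\cite{BM} and Bukh, Guruswami and H{\aa}stad~\cite{BGH}. Theorem~\ref{thm:every} relies on a lower bound of Canonne, Jain, Kamath and Li~\cite{CJKL} for tolerant uniformity testing.

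\subsection{Further research}

For an individual word, Theorems~\ref{thm:upper} and~\ref{thm:every} leave a gap of $O(\log k)$, and we do not know which words lie at which end of it. Two cases are not covered by Theorem~\ref{thm:lower}, and in both there is essentially only one word of each length. The first is $\kd=1$, where the problem amounts to tolerant testing of support size. There a logarithmic saving is known under a promise on the support; see the discussion in~\cite{FH}. The second is $\kd=2$ under the uniform distribution. There, repeating a symbol of $w$ changes the distance by at most $1/n$, so for long texts only alternating words matter.

\subsection{Organization}

Section~\ref{sec:upper} presents the algorithm. Section~\ref{sec:arrays} constructs the hard matrices and strings, and Section~\ref{sec:lower} turns them into a proof of Theorem~\ref{thm:lower}. Theorem~\ref{thm:every} is proved in Section~\ref{sec:every}. The appendix lists the standard probabilistic facts that we use.

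\section{Distribution-free distance approximation}\label{sec:upper}

The definition of $\Delta(T,w,p)$ makes sense for any vector $p$ of non-negative weights, and we use it in this generality. Let $I_i^j=1$ if $t_j=w_i$, and $I_i^j=0$ otherwise.

\subsection{Cuts and distances of prefixes}

\begin{definition}
A \emph{cut} is a sequence $c$ of integers $0=c_0\le c_1\le\dots\le c_k=n+1$. We call $c_1,\dots,c_{k-1}$ its \emph{cut points}. An index $j$ is in \emph{state} $i$ if $c_{i-1}<j<c_i$ (so cut points have no state). Let $D(c)$ be the set of indices $j$ that are in a state $i$ with $t_j=w_i$. The \emph{cost} of $c$ is $p(D(c))$.
\end{definition}

\begin{claim}\label{clm:cut}
$\Delta(T,w,p)$ is the minimum cost of a cut. In particular, if $p$ is a distribution, then $\Delta(T,w,p)\le1/\kd$.
\end{claim}

\begin{proof}
Let $T'=t'_1\dots t'_n$ be $w$-free. Set $c_0=0$, and let $c_i$ be the first index $j>c_{i-1}$ with $t'_j=w_i$, or $n+1$ if there is none. Then $c_k=n+1$, and $T'$ differs from $T$ on all of $D(c)$.

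Conversely, given a cut $c$, replace the symbol at each index of $D(c)$ by a different one. Now $w_i$ does not occur strictly between $c_{i-1}$ and $c_i$. By induction, a copy $j_1<\dots<j_k$ would satisfy $j_i\ge c_i$ for all $i$, which is impossible for $i=k$.

For the last statement, put all indices in a state $i$ for which the occurrences of $w_i$ have the least total weight.
\end{proof}

For $i\in[k]$ and $0\le j\le n$, let $R_i^j$ be the distance of $t_1\dots t_j$ from being $w_1\dots w_i$-free, under the weights $p_1,\dots,p_j$. It is non-decreasing in $j$ and non-increasing in $i$, and $R_i^0=0$. We set $R_0^j=\infty$. The following is a weighted form of the recursion used in~\cite{CR}.

\begin{claim}\label{clm:rec}
For $i\in[k]$ and $j\in[n]$ we have $R_i^j=\min\{R_i^{j-1}+p_jI_i^j,\;R_{i-1}^{j-1}\}$.
\end{claim}

\begin{proof}
This is clear for $i=1$. For $i\ge2$, apply Claim~\ref{clm:cut} to the two prefixes, so that $c_i=j+1$. Cuts with $c_{i-1}<j$ cost at least $R_i^{j-1}+p_jI_i^j$. The cheapest cut with $c_{i-1}=j$ costs exactly $R_{i-1}^{j-1}$. Cuts with $c_{i-1}=j+1$ cost at least $R_{i-1}^j\ge R_{i-1}^{j-1}$. Finally, moving $c_i$ from $j$ to $j+1$ in an optimal cut for $R_i^{j-1}$ shows that $R_i^j\le R_i^{j-1}+p_jI_i^j$.
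\end{proof}

In particular, if $p_j=0$ then $R_i^j=R_i^{j-1}$ for all $i$. Thus indices of weight zero can be added or removed without changing the distance.

\subsection{Comparing the sample with queues in series}

Fix $T$, $w$, a distribution $p$ and a number $m>0$, and write $\Delta=\Delta(T,w,p)$. Suppose that we take $\Poi(m)$ samples, and let $X_j$ be the number of times that $j$ is drawn. Then the variables $X_j\sim\Poi(mp_j)$ are independent. Our estimate is
\begin{equation}\label{eq:est}
\wD=\frac1m\,\Delta(T,w,X).
\end{equation}
By Claim~\ref{clm:rec}, it depends only on the sampled symbols, and after sorting the sample it can be computed with $O(k)$ operations per sample point.

For a $k\times n$ array $Y$, let
\[
F(Y)=\min_{c}\ \sum_{i=1}^k\ \sum_{c_{i-1}<j<c_i}Y_{ij},
\]
where $c$ ranges over cuts. Then $m\wD=F(Y)$ for $Y_{ij}=I_i^jX_j$. Let $Y'$ be an array of \emph{independent} variables $Y'_{ij}\sim\Poi(mp_jI_i^j)$, independent of $X$.

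\begin{claim}\label{clm:decouple}
$\E[F(Y)]\ge\E[F(Y')]$.
\end{claim}

\begin{proof}
We replace the columns of $Y$ by those of $Y'$ one at a time. Consider column $j$, and condition on all other columns. Assume that $t_j$ occurs in $w$, as otherwise the column is zero in both arrays. For each $i$ with $I_i^j=1$, let $a_i$ be the least contribution of the other columns over all cuts in which $j$ is in state $i$. Let $i^*$ minimize $a_i$, and let $a_0\le\infty$ be the least such contribution over all cuts with $j\notin D(c)$.

Before the replacement, $F$ equals $\min\{a_0,a_{i^*}+X_j\}$. After it, $F$ is at most $\min\{a_0,a_{i^*}+Y'_{i^*j}\}$. These two expressions have the same distribution.
\end{proof}

Let $\Pi_1,\dots,\Pi_k$ be independent Poisson processes of rate $1$, where $\Pi_i(\tau)$ is the number of points in $(0,\tau]$. For $H\ge0$, define
\[
G(H)=\min_{0=\tau_0\le\tau_1\le\dots\le\tau_k=H}\ \sum_{i=1}^k\big(\Pi_i(\tau_i)-\Pi_i(\tau_{i-1})\big).
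\]

\begin{claim}\label{clm:time}
$\E[F(Y')]\ge\E[G(m\Delta)]$.
\end{claim}

\begin{proof}
Let $Y''_{ij}=\Pi_i(mR_i^j)-\Pi_i(mR_i^{j-1})$. These are independent Poisson variables, and by Claim~\ref{clm:rec} their means are at most $mp_jI_i^j$. As $F$ is monotone, $\E[F(Y')]\ge\E[F(Y'')]$. It remains to show that $F(Y'')\ge G(m\Delta)$.

Fix a cut $c$, and call $i$ \emph{active} if $c_{i-1}<c_i$. An active row $i$ contributes $\Pi_i(\beta_i)-\Pi_i(\alpha_i)$, where $\alpha_i=mR_i^{c_{i-1}}$ and $\beta_i=mR_i^{c_i-1}$. The first active row has $\alpha_i=0$, and the last has $\beta_i=mR_i^n\ge m\Delta$. If $i<i'$ are consecutive active rows, then $c_{i'-1}=c_i\in[n]$, and Claim~\ref{clm:rec} gives
\[
\alpha_{i'}=mR_{i'}^{c_i}\le mR_{i'-1}^{c_i-1}\le mR_i^{c_i-1}=\beta_i .
\]
Let $\tau_i$ be the minimum of $m\Delta$ and the largest $\beta_{i'}$ over active $i'\le i$, with $\tau_i=0$ if there is no such $i'$. Then $0=\tau_0\le\dots\le\tau_k=m\Delta$. Moreover, whenever $\tau_{i-1}<\tau_i$, row $i$ is active and $(\tau_{i-1},\tau_i]\subseteq(\alpha_i,\beta_i]$. So the total contribution of the rows is at least $G(m\Delta)$.
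\end{proof}

\begin{claim}\label{clm:queue}
$\E[G(H)]\ge H-2\sqrt{kH}$.
\end{claim}

\begin{proof}
We may assume that $H>k$. Let $\lambda=1-\sqrt{k/H}$, and consider $k$ queues in series. Customers arrive at the first queue according to an independent Poisson process of rate $\lambda$. At each point of $\Pi_i$, queue $i$ passes one customer onward if it is not empty. Start the system from its stationary distribution, in which each queue length $Q_i$ has mean $\lambda/(1-\lambda)$ (Theorem~\ref{thm:jackson}).

Let $O_i(\tau)$ be the number of departures from queue $i$ during $(0,\tau]$. The expected number of customers in the system is finite and constant, so $\E[O_k(H)]=\lambda H$. For any $0=\tau_0\le\dots\le\tau_k=H$,
\[
O_i(\tau_i)\le O_i(\tau_{i-1})+\Pi_i(\tau_i)-\Pi_i(\tau_{i-1}).
\]
Also $O_1(\tau_0)=0$, and $O_i(\tau_{i-1})\le Q_i+O_{i-1}(\tau_{i-1})$ for $i\ge2$, where $Q_i$ is the initial length. Chaining these inequalities gives $O_k(H)\le G(H)+\sum_iQ_i$. Hence $\E[G(H)]\ge\lambda H-k/(1-\lambda)=H-2\sqrt{kH}$.
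\end{proof}

\subsection{The error of the estimate}

\begin{lemma}\label{lem:error}
$\E\big[|\wD-\Delta|\big]\le3\sqrt{k\Delta/m}$.
\end{lemma}

\begin{proof}
The last three claims give $\E[\wD]\ge\Delta-2\sqrt{k\Delta/m}$. Let $c$ be an optimal cut for $p$, and let $S=\frac1m\sum_{j\in D(c)}X_j$. Then $S\ge\wD$, and $S$ has mean $\Delta$ and variance $\Delta/m$. Therefore
\[
\E\big[|\wD-\Delta|\big]\le\E[S-\wD]+\E\big[|S-\Delta|\big]\le2\sqrt{k\Delta/m}+\sqrt{\Delta/m}.\qedhere
\]
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:upper}.} \emph{\UpperStatement}

\begin{proof}
Set $m=144k/(\kd\delta^2)$. The algorithm takes $\lceil2m\rceil$ samples and draws $m'\sim\Poi(m)$. If $m'\le2m$, it outputs the estimate~\eqref{eq:est} for the first $m'$ samples, and otherwise it outputs $0$. By Chebyshev's inequality, $\Pr[m'>2m]\le1/m\le1/144$. Since $\Delta\le1/\kd$, Lemma~\ref{lem:error} bounds the expected error of~\eqref{eq:est} by $\delta/4$. By Markov's inequality, the algorithm fails with probability at most $1/4+1/144<1/3$.
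\end{proof}

\section{Arrays that are hard to tell apart}\label{sec:arrays}

In this section an \emph{array} is a string or a matrix, and $\dtv$ denotes total variation distance.

\begin{definition}
The \emph{$\rho$-view} of an array is obtained by keeping each entry independently with probability $\rho$, and otherwise replacing it by an erasure mark. Two random arrays of the same shape are \emph{$\rho$-indistinguishable} if the distributions of their $\rho$-views are at total variation distance at most $1/10$.
\end{definition}

\subsection{Balanced substitutions}

\begin{definition}
A \emph{substitution scheme} consists of finite alphabets $A_0,A_1,\dots$ and, for each $\ell\ge1$ and $a\in A_\ell$, a distribution over \emph{blocks}. These are arrays over $A_{\ell-1}$ with $b_\ell$ entries, whose shape depends only on $\ell$. The scheme is \emph{balanced} if the distribution of each single entry of the block does not depend on $a$.

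The \emph{expansion} of an array over $A_L$ is the random array over $A_0$ obtained in $L$ rounds, in each of which every entry is replaced by an independent random block for it.
\end{definition}

The next claim is the squaring step.

\begin{claim}\label{clm:square}
Let $\{P_a\}_{a\in A}$ be distributions on a finite set, with pairwise total variation distance at most $\eta$. Let $\xi$ and $\xi'$ be random elements of $A^b$ such that $\xi_j$ and $\xi'_j$ have the same distribution for every $j$. Then the mixtures $\E[P_{\xi_1}\otimes\dots\otimes P_{\xi_b}]$ and $\E[P_{\xi'_1}\otimes\dots\otimes P_{\xi'_b}]$ are at total variation distance at most $(2b\eta)^2$.
\end{claim}

\begin{proof}
Let $y=2b\eta$. We may assume that $y\le1$. Let $P$ be one of the given distributions and write $P_a=P+E_a$, so that $\|E_a\|_1\le2\eta$. Multiply out both tensor products. The terms with at most one factor $E$ have the same expectation for $\xi$ and for $\xi'$. In each of the two products, the remaining terms have total $\ell_1$-norm at most
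\[
\sum_{z\ge2}\binom bz(2\eta)^z\le e^y-1-y\le y^2 .
\]
So the $\ell_1$-distance between the mixtures is at most $2y^2$.
\end{proof}

\begin{lemma}\label{lem:scheme}
Consider a balanced scheme with $\kappa=\sum_{\ell\ge1}2^{1-\ell}\ln(2b_\ell)<\infty$, and let $\rho=e^{-\kappa}/500$. For every $L\ge0$, the expansions of any two arrays over $A_L$ that have the same shape and at most $100b_{L+1}$ entries are $\rho$-indistinguishable.
\end{lemma}

\begin{proof}
For $a\in A_\ell$, let $P_a$ be the distribution of the $\rho$-view of the expansion of $a$. Let $\eta_\ell$ be the maximum of $\dtv(P_a,P_{a'})$ over $a,a'\in A_\ell$. Then $\eta_0\le\rho$. For $\ell\ge1$ we have $P_a=\E[\bigotimes_jP_{\xi_j}]$, where $\xi$ is a random block for $a$. Claim~\ref{clm:square} thus gives $\eta_\ell\le(2b_\ell\eta_{\ell-1})^2$. By induction,
\[
(2b_{L+1}\eta_L)^{2^{-L}}\le\rho\prod_{\ell=1}^{L+1}(2b_\ell)^{2^{1-\ell}}\le\rho e^\kappa=\frac1{500}.
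\]
Hence $2b_{L+1}\eta_L\le1/500$. The entries of an array are expanded independently, so the two views are at distance at most $100b_{L+1}\eta_L\le1/10$.
\end{proof}

\subsection{Matrices with and without long chains}

Let $M$ be an $N\times N$ matrix over $\{0,1\}$. A \emph{chain} in $M$ is a sequence of $1$-entries whose column indices are strictly increasing and whose row indices are non-decreasing. It is \emph{strict} if the row indices are strictly increasing too. Let $\ch(M)$ and $\sch(M)$ be the maximum lengths of a chain and of a strict chain, each divided by $N$.

\begin{lemma}\label{lem:matrices}
There is an absolute constant $\rho>0$ such that for every integer $d\ge2$ there are integers $N\in[d/2,d]$ and $h$, and $\rho$-indistinguishable random $N\times N$ matrices $M^+$ and $M^-$, for which the following always holds. Every column of $M^+$ and of $M^-$ has exactly $h$ ones, $\ch(M^+)\ge31/32$, and $\ch(M^-)\le5/8$.
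\end{lemma}

\begin{proof}
Let $A_\ell=\{0,1\}$ for all $\ell$. At level $\ell\ge1$, put $r=r_\ell=2^{\ell+5}$. A block is an $r^2\times r^2$ matrix, determined by a uniformly random $s\in\{0,\dots,r-1\}$:
\begin{itemize}
\item the block for the symbol $1$ has ones at the entries $(i,j)$ with $i-j\equiv s\pmod r$;
\item the block for the symbol $0$ has ones at the entries $(i,j)$ with $i+j\equiv s\pmod r$.
\end{itemize}
In both cases each entry is $1$ with probability $1/r$, so the scheme is balanced. As $b_\ell=r_\ell^4$, Lemma~\ref{lem:scheme} applies and provides $\rho$.

Suppose that one round at level $\ell$ turns a $g\times g$ matrix $M$ into $M'$. We claim that
\begin{equation}\label{eq:chain}
\sch(M')\ge(1-1/r)\,\sch(M)\qquad\text{and}\qquad\ch(M')\le\ch(M)+4/r .
\end{equation}
The first inequality holds because a block for $1$ contains the strict chain $\{(j+s,j):1\le j\le r^2-s\}$. For the second, fix a chain in $M'$. It visits fewer than $2g$ blocks. Along a chain, $i+j$ is strictly increasing, so each block for $0$ contributes at most $2r$ entries. Next, choose one visited block for $1$ from each column of blocks that has one. This gives a chain in $M$, so there are at most $g\cdot\ch(M)$ such columns of blocks, and each contributes at most $r^2$ entries. The length of the chain is therefore at most $4gr+gr^2\ch(M)$, which proves~\eqref{eq:chain}.

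Let $B_L=\prod_{\ell\le L}r_\ell^2$, with $B_0=1$. Take the largest $L\ge0$ with $2B_L\le d$, and set $g=\lfloor d/B_L\rfloor$ and $N=gB_L$. Then $N\in[d/2,d]$ and $2\le g<2r_{L+1}^2$. Let $M^+$ and $M^-$ be the expansions of the $g\times g$ identity matrix and of the $g\times g$ anti-diagonal permutation matrix, viewed as arrays over $A_L$. Since $g^2<4b_{L+1}$, they are $\rho$-indistinguishable. Since $\sum_{\ell\ge1}1/r_\ell=1/32$, inequalities~\eqref{eq:chain} give $\ch(M^+)\ge\sch(M^+)\ge31/32$ and $\ch(M^-)\le1/g+4/32\le5/8$.

Finally, every block at level $1$ has exactly $r_1$ ones in each column. So we may take $h=N/r_1$ if $L\ge1$, and $h=1$ if $L=0$.
\end{proof}

\subsection{Strings with and without long common subsequences}\label{sec:strings}

Let $\LCS(x,y)$ be the length of a longest common subsequence of $x$ and $y$. When $|x|=|y|$, let $\lcs(x,y)=\LCS(x,y)/|x|$. A \emph{run} of a string is a maximal substring of equal symbols.

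Set $q_0=2$ and $q_\ell=200\ell^2$ for $\ell\ge1$, so that $\sum_{\ell\ge1}1/q_\ell<1/100$. Let $A_\ell=\{0,\dots,q_\ell-1\}$. Fix $\ell\ge1$, and write $q=q_{\ell-1}$, $r=q_\ell$ and $b=b_\ell=qr^{r+1}$. The \emph{codeword} of $a\in A_\ell$ is the following string of length $b$ over $A_{\ell-1}$, where exponents on symbols and strings denote repetition:
\[
W_a=\Big(0^{r^{a+1}}\,1^{r^{a+1}}\cdots(q-1)^{r^{a+1}}\Big)^{r^{r-a}} .
\]
Its period is $qr^{a+1}\le b/r$. A random block for $a$ is the cyclic shift of $W_a$ by a uniformly random amount in $\{0,\dots,qr^{a+1}-1\}$. Each entry of the block is uniform in $A_{\ell-1}$, so the scheme is balanced. Since $\ln b_\ell=O(\ell^2\ln(2\ell))$, Lemma~\ref{lem:scheme} applies to it.

\begin{claim}\label{clm:cross}
Let $a\ne a'$, and let $U$ and $U'$ be substrings of blocks for $a$ and $a'$, respectively. Then
\[
\LCS(U,U')\le\frac{|U|+|U'|}{q+1}+\frac{2b}r .
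\]
\end{claim}

\begin{proof}
By symmetry assume that $a<a'$, and let $z=\LCS(U,U')$. The string $U'$ has at most $b/r^{a'+1}+1\le2b/r^{a'+1}$ runs. Given a common subsequence, we can split $U$ into at most this many intervals, each of which is matched only to a single run of $U'$. An interval of length $y$ in $U$ has at most $y/q+r^{a+1}$ occurrences of any one symbol. Hence $z\le|U|/q+2b/r$. Multiply this by $q$, add the inequality $z\le|U'|$, and divide by $q+1$.
\end{proof}

\begin{claim}\label{clm:compose}
Let $x,y\in A_\ell^g$. Obtain $x'$ by replacing each symbol of $x$ by any block for it, and $y'$ by replacing each symbol of $y$ by its codeword. Then
\[
\Big(1-\frac1r\Big)\lcs(x,y)\le\lcs(x',y')\le\lcs(x,y)+\frac2{q+1}+\frac4r .
\]
\end{claim}

\begin{proof}
A block for $a$ and the codeword $W_a$ have a common substring of length at least $b-b/r$. This gives the first inequality.

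For the second, fix a common subsequence of $x'$ and $y'$, viewed as a non-crossing matching of positions. Call $(j,i)\in[g]^2$ an \emph{edge} if some position in the $j$-th block of $x'$ is matched to a position in the $i$-th block of $y'$. The edges can be ordered so that both coordinates are non-decreasing, and so there are fewer than $2g$ of them. The matched pairs that belong to an edge span a substring of $x'$ and a substring of $y'$, and the substrings of different edges are disjoint. By Claim~\ref{clm:cross}, the edges with $x_j\ne y_i$ account for at most $2gb/(q+1)+4gb/r$ matched pairs.

The edges with $x_j=y_i$ form a bipartite graph on the blocks, and every matching in this graph is a common subsequence of $x$ and $y$. By K\H{o}nig's theorem, the graph has a vertex cover of at most $\LCS(x,y)$ blocks. These edges therefore account for at most $b\cdot\LCS(x,y)$ matched pairs. Adding the two bounds and dividing by $gb$ completes the proof.
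\end{proof}

\begin{lemma}\label{lem:strings}
There are absolute constants $\rho>0$ and $N_0$ with the following property. For every $N\ge N_0$ there are a string $u\in\{0,1\}^N$, which contains both symbols and has at most $N/100$ runs, and $\rho$-indistinguishable random strings $x^+,x^-\in\{0,1\}^N$, such that always
\[
\LCS(x^+,u)\ge0.99N\qquad\text{and}\qquad\LCS(x^-,u)\le0.74N .
\]
\end{lemma}

\begin{proof}
Let $B_L=b_1\cdots b_L$ and $N_0=100b_1$. Take the largest $L\ge1$ with $100B_L\le N$, and set $g=\lfloor N/B_L\rfloor$. Then $g<100b_{L+1}$ and $gB_L\ge0.99N$. Let $x^+$ and $x^-$ be the expansions of the strings $0^g$ and $1^g$ over $A_L$. They are $\rho$-indistinguishable by Lemma~\ref{lem:scheme}. Let $u$ be the expansion of $0^g$ in which all shifts are zero. Applying Claim~\ref{clm:compose} at each level, we get $\lcs(x^+,u)\ge\prod_{\ell\ge1}(1-1/q_\ell)\ge0.99$ and
\[
\lcs(x^-,u)\le\sum_{\ell=1}^L\Big(\frac2{q_{\ell-1}+1}+\frac4{q_\ell}\Big)\le\frac23+\frac6{100}<0.73 .
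\]
Every run of $u$ has length at least $q_1=200$. Now append $N-gB_L\le0.01N$ zeros to all three strings. This increases both values of $\LCS$ by exactly $N-gB_L$, adds at most one run to $u$, and preserves indistinguishability.
\end{proof}

\section{A tight lower bound for distance approximation}\label{sec:lower}

\subsection{From views to samples}

We first show that if the entries of a hidden array only perturb weights slightly, then a sample reveals no more than a view of the array.

\begin{claim}\label{clm:simulate}
Let $M^+$ and $M^-$ be $\rho$-indistinguishable random arrays over $\{0,1\}$, and let $\eps\in(0,1)$. Let $\nu$ be a measure on a finite set, and let $\{C_e\}$ be disjoint subsets, indexed by the entries $e$ of the arrays, with $\nu(C_e)\le\theta$. For an array $M$, obtain $\nu_M$ from $\nu$ by multiplying it by $1-\eps M_e$ on each $C_e$. Assume that $\nu_{M^+}$ and $\nu_{M^-}$ are always probability distributions.

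If $25s\eps^2\theta\le\rho^2$, then a sequence of $s$ independent draws from $\nu_{M^+}$ and a sequence of $s$ independent draws from $\nu_{M^-}$ are at total variation distance at most $1/5$, when the choice of the array is included in the randomness.
\end{claim}

\begin{proof}
Let $m=25s$, and consider $\Poi(m)$ draws from $\nu_M$. The numbers of draws in the sets $C_e$ and outside them are independent, and the number outside has a distribution that does not depend on $M$. Given all these numbers, the distribution of the sequence of draws does not depend on $M$ either.

The number of draws in $C_e$ has distribution $K_{M_e}$, where $K_0=\Poi(m\nu(C_e))$ and $K_1=\Poi((1-\eps)m\nu(C_e))$. By Claim~\ref{clm:poisson}, $\dtv(K_0,K_1)\le\eps\sqrt{m\theta}\le\rho$. Thus $K_0$ and $K_1$ have a common part of mass $1-\rho$, and we can write $K_a=(1-\rho)K_*+\rho K'_a$ for distributions $K_*,K'_0,K'_1$. We can therefore generate the draws from the $\rho$-view of $M$: use $K_*$ if the entry $e$ is erased, and $K'_a$ if it shows $a$.

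It follows that the two Poissonized samples are at distance at most $1/10$. By Chebyshev's inequality, each of them has at least $s$ draws with probability at least $19/20$, and in that case we keep the first $s$.
\end{proof}

\subsection{The uniform distribution}

\begin{definition}
Let $V$ be the set of symbols of $w$. A \emph{pattern} is a matrix $M$ over $\{0,1\}$ with rows indexed by $V$ and columns indexed by $[N]$, for some $N$. Its \emph{value} is
\[
\val_w(M)=\frac1N\max_\sigma\sum_{j=1}^NM(w_{\sigma(j)},j),
\]
where $\sigma$ ranges over the non-decreasing maps from $[N]$ to $[k]$.
\end{definition}

\begin{lemma}\label{lem:uniform}
Let $M^+$ and $M^-$ be $\rho$-indistinguishable random patterns with $N$ columns. Suppose that, for some fixed $h$ and $v$, it always holds that all their columns have exactly $h$ ones, $\val_w(M^+)\ge v+1/10$ and $\val_w(M^-)\le v$. Then for $\delta\le1/(80\kd)$ and all sufficiently large $n$, every $\delta$-approximation algorithm for $w$ under the uniform distribution has sample complexity $\Omega(\rho^2N/(\kd\delta^2))$.
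\end{lemma}

\begin{proof}
Let $\eps=40\kd\delta\le1/2$ and $Z=\kd-\eps h\in[\kd/2,\kd]$. Split $[n]$ into consecutive intervals $J_1,\dots,J_N$ whose sizes differ by at most one. Given a pattern $M$, define a random text $T$ by choosing each symbol in $J_j$ independently from the distribution
\[
\mu_j(a)=\big(1-\eps M(a,j)\big)/Z\qquad(a\in V).
\]
In what follows, $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

We first compute the distance. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ the number of occurrences of every symbol in every interval of $[n]$ is within $n^{2/3}$ of its mean. In that case the cost of every cut is within $o(1)$ of its mean. Up to an error of $k/n$, the mean cost of a cut $c$ is
\[
\frac1n\sum_{j=1}^N\sum_{y\in J_j}\mu_j(w_{\sigma(y)}),\qquad\text{where }\sigma(y)=\min\{i:y\le c_i\}.
\]
Every non-decreasing map $\sigma:[n]\to[k]$ arises in this way. The sum is minimized by a map that is constant on each $J_j$, because replacing $\sigma$ on $J_j$ by the best value that it takes there preserves monotonicity. By Claim~\ref{clm:cut}, with probability $1-o(1)$,
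\[
\Delta(T,w)=\frac{1-\eps\,\val_w(M)}Z+o(1).
\]
So a fixed interval of length $\eps/(10Z)-o(1)\ge4\delta-o(1)$ separates the distances obtained from $M^+$ from those obtained from $M^-$. A $\delta$-approximation algorithm therefore tells the two cases apart with advantage at least $1/3-o(1)$.

Now suppose that the algorithm takes $s\le\rho^2N/(160000\,\kd\delta^2)$ samples. With probability $1-o(1)$ no index is drawn twice. Hence its sample is within distance $o(1)$ of $s$ independent draws from the distribution on $[n]\times V$ that gives $(y,a)$ probability $\mu_j(a)/n$ for $y\in J_j$. This is $\nu_M$ of Claim~\ref{clm:simulate}, where $\nu$ gives every point mass $1/(nZ)$, $C_{(a,j)}=J_j\times\{a\}$, and $\theta=4/(N\kd)$. As $25s\eps^2\theta\le\rho^2$, the advantage is at most $1/5+o(1)$, a contradiction.
\end{proof}

We apply the lemma to each of the two constructions. Both claims below are for $\delta\le1/(80\kd)$ and sufficiently large $n$.

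\begin{claim}\label{clm:many}
For $2\le\kd\le k$, the word $w=1\,2\cdots\kd\,(\kd)^{k-\kd}$ requires $\Omega(1/\delta^2)$ samples under the uniform distribution.
\end{claim}

\begin{proof}
Take $M^\pm$ from Lemma~\ref{lem:matrices} with $d=\kd$, and add zero rows for the symbols larger than $N$. The value of each resulting pattern is $\ch(M^\pm)$. Since $N\ge\kd/2$, the claim follows from Lemma~\ref{lem:uniform}.
\end{proof}

\begin{claim}\label{clm:few}
For $3\le\kd\le k/(4N_0)$, there is a word of length $k$ with exactly $\kd$ distinct symbols that requires $\Omega(k/(\kd\delta^2))$ samples under the uniform distribution.
\end{claim}

\begin{proof}
Take $u$, $x^\pm$ and $\rho$ from Lemma~\ref{lem:strings} with $N=\lfloor k/4\rfloor$. Let $w$ consist of $u_1\#u_2\#\cdots u_N\#$, followed by $\kd-3$ new symbols, and then by enough copies of $\#$ to reach length $k$. For $x\in\{0,1\}^N$, let $M_x$ be the pattern with $2N$ columns in which column $2j-1$ has a single one, in row $x_j$, and column $2j$ has a single one, in row $\#$. Each bit of $x$ affects two entries, so the $(\rho/2)$-view of $M_x$ can be generated from the $\rho$-view of $x$. Thus $M_{x^+}$ and $M_{x^-}$ are $(\rho/2)$-indistinguishable.

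Given a common subsequence of $x$ and $u$, set $\sigma(2j-1)=2i-1$ and $\sigma(2j)=2i$ whenever $x_j$ is matched to $u_i$, and extend $\sigma$ monotonically. This shows that $\val_w(M_{x^+})\ge0.99$.

Conversely, fix any non-decreasing $\sigma$, and consider the indices $j$ for which both columns $2j-1$ and $2j$ contribute to the sum. For each of them, $\sigma(2j-1)=2i-1$ for some $i$ with $u_i=x_j$, and $\sigma(2j)>\sigma(2j-1)$. These values of $i$ are therefore strictly increasing in $j$, so there are at most $\LCS(x,u)$ such indices. Hence $\val_w(M_{x^-})\le(N+0.74N)/(2N)=0.87$, and Lemma~\ref{lem:uniform} applies.
\end{proof}

\subsection{Binary words}

In the last proof, the symbol $\#$ rewarded a cut for advancing in $w$ after each bit of $x$. With only two symbols, we get the same effect from indices of large weight.

\begin{claim}\label{clm:binary}
For $k\ge N_0$ there is a binary word $w$ of length $k$, containing both symbols, such that for $\delta\le1/50$ and all sufficiently large $n$, every distribution-free $\delta$-approximation algorithm for $w$ has sample complexity $\Omega(k/\delta^2)$.
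\end{claim}

\begin{proof}
Take $u$, $x^\pm$ and $\rho$ from Lemma~\ref{lem:strings} with $N=k$, and let $w=u$. Let $\eps=25\delta\le1/2$ and $K=\lceil100/\eps\rceil$. The text is $T=(01)^{N(K+1)}$; longer texts are obtained by adding indices of weight zero. We view $T$ as $N$ \emph{segments}, each made of a \emph{body} of $K$ pairs $01$, followed by one more pair $01$, called the \emph{tick}.

Given $x\in\{0,1\}^N$, assign weights as follows. In the $j$-th body, each occurrence of $x_j$ has weight $(1-\eps)/K$, and each occurrence of the other symbol has weight $1/K$. Each index in a tick has weight $\eps$. The total weight is $Z=(2+\eps)N$, and $p$ is obtained by dividing by $Z$. We compute costs before this division.

\smallskip\emph{The case $x=x^-$.} Fix a cut, and call a pair \emph{hit} if it contains a cut point. A pair that is not hit lies in a single state $i$ and pays for its occurrence of $w_i$. Add a charge of $1/K$ for each hit pair in a body. These extra charges total at most $N/K\le0.01\eps N$.

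Call segment $j$ \emph{cheap} if its tick is hit and its body has a pair that is not hit and whose state $i_j$ satisfies $w_{i_j}=x_j$. Including the extra charges, every body pays at least $1-\eps$, a body with no such pair pays at least $1$, and a tick that is not hit pays $\eps$. So cheap segments pay at least $1-\eps$, and all others pay at least $1$. If $j<j'$ are cheap, then $i_j<i_{j'}$, because the $j$-th tick is hit. Thus there are at most $\LCS(x,u)\le0.74N$ cheap segments, and the cost of the cut is at least $N-0.75\eps N$.

\smallskip\emph{The case $x=x^+$.} Fix a common subsequence of length $z\ge0.99N$. Choose a non-decreasing $\sigma:[N+1]\to[k]$ with $\sigma(N+1)=k$, and with $\sigma(j)=i$ whenever $x_j$ is matched to $u_i$. Set $c_i=0$ for $i<\sigma(1)$. For $\sigma(j)\le i<\sigma(j+1)$, let $c_i$ be the index in the $j$-th tick that holds the symbol $w_{\sigma(j)}$. The $j$-th body is then in state $\sigma(j)$, so the bodies pay at most $N-\eps z$ in total.

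The $j$-th tick pays at most $\eps$, and it pays nothing unless $\sigma(j+1)=\sigma(j)$ or $w_{\sigma(j+1)}\ne w_{\sigma(j)}$. The former holds for at most $N-z+1$ values of $j$. The latter holds for at most $N/100-1$ values, by the bound on the number of runs of $u$. The cost is therefore at most $N-\eps(2z-1.01N)\le N-0.97\eps N$.

\smallskip
The distances in the two cases thus lie on the two sides of a fixed interval of length $0.22\eps/(2+\eps)>2\delta$, and a $\delta$-approximation algorithm tells them apart with advantage at least $1/3$. Let $M$ be the $2\times N$ matrix with $M(a,j)=1$ exactly when $x_j=a$. As before, the two random matrices are $(\rho/2)$-indistinguishable. Apply Claim~\ref{clm:simulate}, where $C_{(a,j)}$ is the set of occurrences of $a$ in the $j$-th body and $\theta=1/Z\le1/(2N)$. It shows that the number of samples $s$ must satisfy $25s\eps^2/(2N)>\rho^2/4$.
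\end{proof}

\subsection{Combining the cases}

\noindent\textbf{Theorem~\ref{thm:lower}.} \emph{\LowerStatement}

\begin{proof}
If $\kd>k/(4N_0)$, then $k/\kd=O(1)$, and the theorem follows from Claim~\ref{clm:many}. Otherwise, use Claim~\ref{clm:few} if $\kd\ge3$, and Claim~\ref{clm:binary} if $\kd=2$.
\end{proof}

\section{A lower bound for every word}\label{sec:every}

Let $U_N$ denote the uniform distribution over $[N]$. We use the following special case of the lower bound of Canonne, Jain, Kamath and Li for tolerant testing.

\begin{theorem}[\cite{CJKL}]\label{thm:cjkl}
Let $N\ge2$ and $\eps\in(0,1]$. Given independent samples from an unknown distribution $\pi$ over $[N]$, distinguishing between $\|\pi-U_N\|_1\le\eps/2$ and $\|\pi-U_N\|_1\ge\eps$ with probability at least $4/5$ requires $\Omega(N/(\eps^2\log N))$ samples.
\end{theorem}

Fix any word $w$, and let $N=k-1$. For $i\in[N]$, let $S_i$ be a string that contains each of the $\kd$ symbols of $w$ once and ends with $w_i$. Let $T=S_1S_1S_2S_2\cdots S_NS_N$. Given a distribution $\pi$ over $[N]$, assign weight $\pi_i$ to the last index of the first copy of $S_i$, for each $i$, and weight $1/N$ to every other index. The total weight is $2\kd$. Let $p_\pi$ be the distribution obtained by normalizing.

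\begin{claim}\label{clm:min}
$\displaystyle\Delta(T,w,p_\pi)=\frac1{2\kd}\sum_{i=1}^N\min\{\pi_i,1/N\}=\frac{2-\|\pi-U_N\|_1}{4\kd}$.
\end{claim}

\begin{proof}
The second equality is the identity $\sum_i\min\{\pi_i,1/N\}=1-\frac12\|\pi-U_N\|_1$. For the first, we compute costs before normalization. A cut has $N$ cut points, so at least $N$ of the $2N$ copies contain none. Each of these lies in a single state and pays for one of its indices. This payment is at least $\min\{\pi_i,1/N\}$ for the first copy of $S_i$, and is $1/N$ for the second. The $N$ smallest of these $2N$ numbers sum to $\sum_i\min\{\pi_i,1/N\}$.

To attain this cost, let $c_i$ be the last index of the first copy of $S_i$ if $\pi_i\ge1/N$, and of the second copy otherwise. The copy that ends at $c_i$ pays nothing. The other copy pays $1/N$ in the former case and $\pi_i$ in the latter.
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:every}.} \emph{\EveryStatement}

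\begin{proof}
Pad $T$ to length $n$ with indices of weight zero. Suppose that there is a $\delta$-approximation algorithm for $w$ that takes $s$ samples. Taking the median of a constant number $C$ of runs raises its success probability to $9/10$. By Claim~\ref{clm:min}, running it on $(T,p_\pi)$ estimates $\|\pi-U_N\|_1$ to within $4\kd\delta$. This solves the problem in Theorem~\ref{thm:cjkl} for $\eps=20\kd\delta\le1$.

The distribution $p_\pi$ is a mixture of a relabeling of $\pi$, with weight $1/(2\kd)$, and a known distribution. By Markov's inequality, with probability at least $9/10$, all $Cs$ samples can be generated from at most $5Cs/\kd$ samples of $\pi$. Therefore $5Cs/\kd=\Omega(N/(\kd^2\delta^2\log N))$, as required.
\end{proof}

\appendix
\section{Standard probabilistic facts}

\begin{theorem}[\cite{Jac}]\label{thm:jackson}
Consider $k$ single-server queues in series, with independent exponential service times of rate $1$, fed by a Poisson process of rate $\lambda\in(0,1)$. The distribution in which the numbers $Q_1,\dots,Q_k$ of customers at the queues are independent, with $\Pr[Q_i=z]=(1-\lambda)\lambda^z$ for $z\ge0$, is stationary.
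\end{theorem}

\begin{claim}\label{clm:poisson}
For $\theta\ge0$ and $\eps\in[0,1]$, we have $\dtv\big(\Poi(\theta),\Poi((1-\eps)\theta)\big)\le\eps\sqrt\theta$.
\end{claim}

\begin{proof}
For any distributions $P$ and $P'$, the Cauchy--Schwarz inequality gives $\dtv(P,P')^2\le1-\beta^2$, where $\beta=\sum_z\sqrt{P(z)P'(z)}$. For the two Poisson distributions, $\beta^2=\exp\big(-\theta(1-\sqrt{1-\eps})^2\big)\ge1-\eps^2\theta$.
\end{proof}

\end{document}
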